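\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tnu}{\tilde\nu}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }

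\begin{document}
\title[A necessary and sufficient stability criterion for the HMF model]{A necessary and sufficient nonlinear stability criterion for the HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inhomogeneous steady states of the Hamiltonian Mean Field (HMF) model that are nonincreasing functions of the microscopic energy. Lemou, Luz and M\'ehats proved their orbital stability under a criterion $\kappa_0<1$. We show that this criterion is necessary and sufficient, the critical case included. For an arbitrary bounded monotone profile, $\kappa_0<1$ gives stability in the energy norm and $\kappa_0>1$ gives nonlinear instability. When $\kappa_0=1$ the state is unstable, provided that the profile satisfies a weak regularity condition at the energy of the separatrix. This condition involves the constant $\pi^2$, which is optimal: beyond it there are stable critical states, and these are not even local minimizers of the energy among their rearrangements. The instability proofs use a virial functional and need no growing mode.
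\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{The HMF model}
The Hamiltonian Mean Field (HMF) model \cite{AR} is the Vlasov equation on the circle with an attractive cosine interaction, and is a standard test case for the dynamics of self-gravitating systems. The purpose of this paper is to decide which of its monotone inhomogeneous steady states are nonlinearly stable.

A formal criterion, written $\kappa_0<1$ below, was found in \cite{CC,Og}. Lemou, Luz and M\'ehats \cite{LLM1} proved that it implies orbital stability in $L^1$, for continuous profiles that are $\mathcal C^1$ with negative derivative where they are positive. They used the generalized rearrangements of \cite{LMR,Le}. In \cite{LLM2} the same authors obtained a growing mode when $\kappa_0>1$. They deduced nonlinear instability for a class of $\mathcal C^\infty$ profiles, not necessarily monotone, whose support lies strictly inside the separatrix. Linear damping is studied in \cite{FHR}, and the nonlinear dynamics near some stable states over long finite times in \cite{FRS}. Recently Bian, Grenier, Huang and Pausader \cite{BGHP} completed the linear theory for regular decreasing profiles with $\kappa_0\ne1$. The bifurcation at $\kappa_0=1$ has been described, by formal expansions and simulations, by Barr\'e, M\'etivier and Yamaguchi \cite{BMY1,BMY2}. To our knowledge, the nonlinear problem has remained open for $\kappa_0>1$ when the profile is not smooth or its support meets the separatrix, and for $\kappa_0=1$ in all cases.

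The model reads
\begin{equation}\label{hmf}
\pa_tf+v\pa_\theta f-\pa_\theta\phi_f\,\pa_vf=0,\qquad f(0)=f_{\rm init}\ge0,\qquad(\theta,v)\in\TT\times\RR,
\end{equation}
where $\TT=\RR/2\pi\mathbb Z$ and the potential is given in terms of the magnetization $M_f$ by
$$\phi_f(\theta)=-M_f\cdot(\cos\theta,\sin\theta),\qquad M_f=\iint(\cos\theta,\sin\theta)f\,d\theta dv=|M_f|(\cos\theta_f,\sin\theta_f).$$
We work in the energy space $\cE$, with norm $\|f\|_\cE=\iint(1+v^2)|f|\,d\theta dv$. The interaction being smooth, every nonnegative $f_{\rm init}\in\cE$ gives rise to a unique global solution, which is transported by its area-preserving characteristic flow \cite{BH}. We shall use two conserved quantities:
\begin{itemize}
\item[--] the distribution function $\mu_f(s)=|\{f>s\}|$, $s>0$;
\item[--] the energy $\cH(f)=\frac12\iint v^2f\,d\theta dv-\frac12|M_f|^2$.
\end{itemize}
A steady state $f_0$ is \emph{orbitally stable} if $\sup_{t\ge0}\inf_{\theta_0}\|f(t)-f_0(\cdot-\theta_0)\|_\cE$ tends to $0$ with $\|f_{\rm init}-f_0\|_\cE$. Throughout the paper we write
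$$e_m(\theta,v)=\frac{v^2}2-m\cos\theta,\qquad \ell(y)=1+\max\Big(0,\log\frac1{|y|}\Big).$$

\subsection{Statement of the main result}
We study steady states of the form
\begin{equation}\label{f0}
f_0=F(e_{m_0}),\qquad M_{f_0}=(m_0,0),\qquad m_0>0.
\end{equation}

\begin{assumption}\label{A1}
The profile $F:(-m_0,+\infty)\to\RR_+$ is bounded and nonincreasing, and $f_0\in\cE$. We denote by $\nu$ the finite positive measure $-dF$ on $(-m_0,+\infty)$.
\end{assumption}

\noindent\textbf{Examples.} Jumps and plateaus are allowed, so that water-bags and their superpositions are covered. So are all the profiles of \cite{LLM1}, and in particular the classical ones:
\begin{itemize}
\item[(i)] the Maxwell--Boltzmann profiles $A\exp(-e/T)$;
\item[(ii)] the compactly supported polytropes $A(e_*-e)_+^p$, $p>0$;
\item[(iii)] the polytropes $A(e_1+e)^{-p}$, $e_1>m_0$, $p>3/2$;
\item[(iv)] the Lynden-Bell profiles $A/(1+B\exp(e/T))$.
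\end{itemize}

To define the criterion, we introduce the time integral over the level $\frac{w^2}2-\cos\theta=h$ of the pendulum. For $h>-1$, $h\neq1$, let
$$\oint_hr=\sum_\pm\int_{\{\cos\theta>-h\}}\frac{r\big(\theta,\pm\sqrt{2(h+\cos\theta)}\big)}{\sqrt{2(h+\cos\theta)}}\,d\theta,\qquad
\gamma(h)=\frac{\oint_h\cos\theta}{\oint_h1},\qquad k(h)=\oint_h(\cos\theta-\gamma(h))^2 .$$
The function $k$ is bounded and extends continuously to $h=1$ (Lemma \ref{pend}). We set
\begin{equation}\label{kappa0}
\kappa_0=\frac1{\sqrt{m_0}}\int k\Big(\frac e{m_0}\Big)\,d\nu(e).
\end{equation}
If $F$ is absolutely continuous, then $\kappa_0=\iint|F'(e_{m_0})|(\cos\theta-\gamma(e_{m_0}/m_0))^2d\theta dv$, which is the quantity of \cite{Og,LLM1}.

The next assumption is used only when $\kappa_0=1$, and concerns only the energy $e=m_0$ of the separatrix.

\begin{assumption}[Regularity at the separatrix]\label{A2}
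The profile $F$ is Lipschitz continuous near $m_0$. Moreover, either $F(m_0)=0$, or there is $a>0$ such that
\begin{equation}\label{pi2}
\operatorname*{ess\,lim\,sup}_{e\to m_0}\ |F'(e)+a|\,\log^2|e-m_0|<\pi^2a.
\end{equation}
\end{assumption}

This holds for every $f_0$ supported strictly inside the separatrix. It also holds whenever $F'$ is H\"older continuous near $m_0$ and $F'(m_0)<0$.

Finally, with $\mu=\mu_{f_0}$, we define the conserved quantities
$$N(f)=\int_0^{\infty}\Big(|\mu_f-\mu|+\mu^2(\mu-\mu_f)_+\Big)ds,\qquad \Delta(f)=\cH(f)-\cH(f_0)+(2+2m_0)N(f).$$
Both tend to $0$ as $f\to f_0$ in $\cE$; see Section \ref{s21}.

\begin{theorem}\label{main}
Let $f_0$ be a steady state \eqref{f0} satisfying Assumption \ref{A1}.
\begin{itemize}
\item[(i)] If $\kappa_0<1$, then $f_0$ is orbitally stable. There are $\delta,C>0$ such that every nonnegative $f\in\cE$ with $\big||M_f|-m_0\big|<\delta$ satisfies $\Delta=\Delta(f)\ge0$ and
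\begin{equation}\label{stab}
\|f-f_0(\cdot-\theta_f)\|_\cE\le C\Big(\Delta+\sqrt{\Delta\,\ell(\Delta)}\Big).
\end{equation}
The factor $\ell(\Delta)$ can be omitted if $\int\ell(e-m_0)\,d\nu(e)<\infty$.
\item[(ii)] If $\kappa_0>1$, there are $x_0,C>0$ such that, for every small enough $\eta\ne0$, the solution with initial datum $(1+\eta)f_0$ satisfies
\begin{equation}\label{exit}
\inf_{\theta_0}\|f(T)-f_0(\cdot-\theta_0)\|_{L^1}\ge\big||M_{f(T)}|-m_0\big|=x_0
\end{equation}
at some time $T\le C\ell(\eta)$.
\item[(iii)] If $\kappa_0=1$ and Assumption \ref{A2} holds, the same conclusion holds for every small enough $\eta\neq0$ of a suitable sign, with $T\le C|\eta|^{-1/4}\ell(\eta)$.
\end{itemize}
In particular, under Assumptions \ref{A1} and \ref{A2}, $f_0$ is orbitally stable if and only if $\kappa_0<1$.
\end{theorem}

\begin{remark}
The profiles of \cite{LLM1} all satisfy $\int\ell(e-m_0)d\nu<\infty$. For them, (i) upgrades the stability inequality of that paper from $L^1$ to the energy norm, with the same exponent. In (ii) and (iii), the perturbation $\eta f_0$ is small in every norm in which $f_0$ is finite.
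\end{remark}

One may ask whether Assumption \ref{A2} can be removed. It cannot, even within the class of \cite{LLM1}, and the constant in \eqref{pi2} cannot be increased.

\begin{theorem}\label{sharp}
\emph{(i)} For every $B>\pi^2$ there is an orbitally stable steady state \eqref{f0} with $m_0=1$ and $\kappa_0=1$, whose profile is of class $\mathcal C^1$, vanishes on $[2,+\infty)$, has $F'<0$ on $(-1,2)$, and satisfies
$$\limsup_{e\to1}|F'(e)-F'(1)|\log^2|e-1|=B\,|F'(1)|.$$
This state is not a local minimizer of $\cH$ on $\{f\in\cE:f\geq 0,\ \mu_f=\mu\}$.

\emph{(ii)} Let $F(e)=A(m_0-e)_+^p$ with $0<p<1/2$. If $\kappa_0=1$, then $f_0$ is orbitally stable. This occurs for at least one value of $p$.
\end{theorem}

The first example is a kinetic analogue of the classical examples of Painlev\'e and Wintner \cite{Wi}, in which an equilibrium is stable without minimizing the potential. For critical states outside Assumption \ref{A2}, Propositions \ref{barrier} and \ref{instab} give sufficient conditions for stability and for instability. We do not claim that they cover all such states.

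The paper is organized as follows. Section \ref{s2} recalls the reduced energy $\cJ(m)$ of \cite{LLM1}, which satisfies $\cJ''(m_0)=1-\kappa_0$. In Section \ref{s3} we find that the separatrix adds to $\cJ$ a nonanalytic term of size $|m-m_0|^3/\log^4|m-m_0|$, which is negative under \eqref{pi2}. Section \ref{s4} bounds the distance from $f$ to a rearrangement of $f_0$. In Section \ref{s5} we prove Theorem \ref{main}, by building a virial functional whose time derivative is, to leading order, the slope of the reduced energy. This follows the method of Chetaev \cite{Ch}, which was used for solitary waves in \cite{GSS}, and in degenerate cases in \cite{Oh,Ma}; see also \cite{CP}. The specific difficulty here is that the natural functional is singular on the moving separatrix. Theorem \ref{sharp} is proved in Section \ref{s6}.

\subsection{Stability of the classical steady states}
The two theorems settle the question for all the examples listed above.

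\begin{corollary}
A steady state \eqref{f0} in one of the families \emph{(i)--(iv)} is orbitally stable if and only if $\kappa_0<1$, unless it is a polytrope with $e_*=m_0$ and $p<1/2$. In that case it is orbitally stable if and only if $\kappa_0\le1$.
\end{corollary}

\begin{proof}
Assumption \ref{A2} holds in all cases, except possibly for $F=A(m_0-e)_+^p$. For these profiles it suffices to show that $\kappa_0<1$ when $p\ge1/2$. Integrating $m_0=\iint f_0\cos\theta$ by parts in $\theta$ gives $\iint|F'|\sin^2\theta=1$. Since $\gamma$ is the mean of $\cos\theta$ on the energy levels and is not constant,
$$\kappa_0<\min_{c\in\RR}\frac{\iint|F'|(\cos\theta-c)^2}{\iint|F'|\sin^2\theta}.$$
Now $\int|F'|dv$ is proportional to $(1+\cos\theta)^{p-1/2}$. Under this weight $u=(1+\cos\theta)/2$ has the Beta law with parameters $(p,\frac12)$. The right-hand side is therefore $\operatorname{Var}(u)/\mathbb E[u(1-u)]=1/(p+\frac12)\le1$.
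\end{proof}

\section{The reduced energy functional}\label{s2}

From now on Assumption \ref{A1} is in force. The positive constants $c,C$ depend only on $f_0$, and are uniform for $m\in[m_0/2,2m_0]$.

\subsection{Generalized rearrangements and the pendulum}\label{s21}
Let $\alpha(h)$ and $\beta(h)$ be the integrals of $1$ and of $\cos\theta$ over $\{\frac{w^2}2-\cos\theta<h\}$. Both are positive for $h>-1$, and $\alpha'=\oint_h1$, $\beta'=\oint_h\cos\theta$. The set $\{e_m<e\}$ has area $\alpha_m(e)=\sqrt m\,\alpha(e/m)$. Since $|e_m-v^2/2|\le m$, the inverse function $\alpha_m^{-1}:\RR_+\to[-m,+\infty)$ satisfies
\begin{equation}\label{encad}
\Big|\alpha_m^{-1}(y)-\frac{y^2}{32\pi^2}\Big|\le m .
\end{equation}
The rearrangement of $f_0$ with respect to $e_m$, in the sense of \cite{LMR,LLM1}, is
$$g_m=\int_0^\infty\one_{\{e_m<\eps_m(s)\}}\,ds,\qquad\text{where}\quad\eps_m(s)=\alpha_m^{-1}(\mu(s)).$$
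Thus $\{g_m>s\}=\{e_m<\eps_m(s)\}$, $\mu_{g_m}=\mu$, and $g_{m_0}=f_0$ almost everywhere. With $s_0=\|f_0\|_{L^\infty}$, the image under $\eps_{m_0}$ of the Lebesgue measure on $(0,s_0)$ is $\nu$.

From $\iint e_{m_0}f_0=\int_0^{s_0}\int_0^{\mu(s)}\alpha_{m_0}^{-1}(y)\,dy\,ds$ and \eqref{encad} we get
\begin{equation}\label{mu3}
\int_0^{s_0}(1+\mu^3)\,ds<\infty,
\end{equation}
and then $g_m\in\cE$ for all $m>0$. Moreover $N(f)\le(1+A^2)\|f-f_0\|_{L^1}+\int_{\{\mu>A\}}\mu^3ds$ for every $A>0$, so that $N(f)\to0$ as $f\to f_0$ in $L^1$.

Since $\alpha(1)=16$, it is convenient to label the energy levels by $z=\log(\alpha(h)/16)$. The separatrix is then $z=0$, and a change of $m$ becomes a translation. We set
$$Y(z)=\alpha^{-1}(16\exp z),\qquad Q(z)=Y'(z),\qquad K(z)=k(Y(z)).$$
The following lemma is proved in the Appendix.

\begin{lemma}[Properties of the pendulum]\label{pend}
\emph{(i)} The function $\alpha$ is smooth on $[-1,1)\cup(1,+\infty)$, $\alpha''=\alpha/(4(1-h^2))$, and $\alpha'(h)$ is comparable to $\ell(h-1)(2+h)^{-1/2}$. The function $\oint_h(1+\cos\theta)$ is bounded. As $y\to0$,
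\begin{equation}\label{period}
\alpha'(1+y)=2\log\frac{32}{|y|}+O(|y|\ell(y)).
\end{equation}

\emph{(ii)} The functions $\gamma$ and $k$ extend to bounded continuous functions on $[-1,+\infty)$, with $k=\frac12(\beta-\alpha\gamma)$, $\gamma(\mp1)=\pm1$ and $k(1)=2\beta(1)=32/3$. The derivative $\gamma'$ is bounded away from $h=1$, and as $y\to0$,
$$1+\gamma(1+y)=\frac4{\ell(y)}+O\Big(\frac1{\ell(y)^2}\Big),\qquad\gamma'(1+y)=O\Big(\frac1{|y|\ell(y)^2}\Big).$$

\emph{(iii)} We have $K>0$ on $\RR$ and $K'>0$ on $(-\infty,0)$. The functions $K'$ and $K''$ are bounded away from $z=0$. As $z\to0$,
$$Q(z)\sim\frac8{\ell(z)},\qquad Q'(z)\sim\frac8{z\ell(z)^2},\qquad K'(z)\sim-\frac{32}{z\ell(z)^2},\qquad K''(z)=O\Big(\frac1{z^2\ell(z)^2}\Big),$$
and the sums $Q'(z)+Q'(-z)$ and $K'(z)+K'(-z)$ remain bounded.
\end{lemma}

\subsection{Reduction to a function of the magnetization}
For $m>0$, let
$$E(m)=\iint e_mg_m,\qquad\cJ(m)=\frac{m^2}2+E(m),\qquad\cM(m)=\iint g_m\cos\theta .$$
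For a nonnegative $f\in\cE$, we measure the gap between $f$ and $g_m$ by
$$D_m(f)=\iint d\ d\theta dv,\qquad d(\theta,v)=\int_0^\infty|e_m-\eps_m(s)|\,\big|\one_{\{f>s\}}-\one_{\{g_m>s\}}\big|\,ds .$$

\begin{proposition}\label{red}
For all $m>0$ and all nonnegative $f\in\cE$,
\begin{equation}\label{D}
0\le D_m(f)\le\iint e_m(f-g_m)+(1+m)N(f),
\end{equation}
with equality on the right if $\mu_f=\mu$. If $M_f=(m,0)$, then
\begin{align}
\cJ(m)-\cJ(m_0)&\le\cH(f)-\cH(f_0)+(1+m)N(f),\label{red1}\\
D_{m_0}(f)&\le\cH(f)-\cH(f_0)+\tfrac12(m-m_0)^2+(1+m_0)N(f).\label{red2}
\end{align}
\end{proposition}

\begin{proof}
The product $(e_m-\eps_m(s))(\one_{\{f>s\}}-\one_{\{g_m>s\}})$ is nonnegative. Its integral in $(\theta,v)$ is
$$\iint e_m\big(\one_{\{f>s\}}-\one_{\{g_m>s\}}\big)+\eps_m(s)\big(\mu(s)-\mu_f(s)\big).$$
By \eqref{encad}, the last term is at most $m|\mu-\mu_f|+\mu^2(\mu-\mu_f)_+$. Integrating in $s$ gives \eqref{D} and the equality case. If $M_f=(m,0)$, we have
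$$\cH(f)=\cJ(m)+\iint e_m(f-g_m),\qquad\cH(f)-\cH(f_0)=\iint e_{m_0}(f-f_0)-\tfrac12(m-m_0)^2 .$$
In particular $\cH(f_0)=\cJ(m_0)$, and \eqref{red1}, \eqref{red2} follow from \eqref{D}.
\end{proof}

\section{Study of the functional $\cJ$}\label{s3}

Let $\tnu$ be the measure $\nu$ written in the variable $z$ defined by $e=m_0Y(z)$. In this section,
$$\xi=\frac12\log\frac m{m_0},\qquad G(\xi)=\int K(z-\xi)\,d\tnu(z),\qquad\kappa(m)=\frac{G(\xi)}{\sqrt m}.$$
Note that $\kappa(m_0)=\kappa_0$. The first proposition extends a computation of \cite{LLM1} to all monotone profiles.

\begin{proposition}\label{J2}
The function $\cJ$ is of class $\mathcal C^2$ on $(0,+\infty)$, with
$$\cJ'(m)=m-\cM(m),\qquad\cJ''(m)=1-\kappa(m).$$
In particular $\cJ'(m_0)=0$ and $\cJ''(m_0)=1-\kappa_0$.
\end{proposition}

\begin{proof}
The area of $\{e_m<mY(z-\xi)\}$ does not depend on $m$. Hence $g_m=\int\one_{\{e_m<mY(z-\xi)\}}d\tnu(z)$ and
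\begin{equation}\label{Mm}
\cM(m)=\int\sqrt m\,\beta(Y(z-\xi))\,d\tnu(z).
\end{equation}
Since $Y'=(\alpha/\alpha')\circ Y$, Lemma \ref{pend}(ii) shows that the derivative of the integrand in $m$ is $K(z-\xi)/\sqrt m$. As $K$ is bounded and continuous, $\cM$ is $\mathcal C^1$ and $\cM'=\kappa$. Next, \eqref{D} gives $E(m')\le\iint e_{m'}g_m=E(m)-(m'-m)\cM(m)$. Exchanging $m$ and $m'$ and letting $m'\to m$, we get $E'=-\cM$.
\end{proof}

When $\kappa_0=1$ we need the next terms in the expansion.

\begin{proposition}\label{cusp}
If $F$ is Lipschitz continuous near $m_0$, then $\kappa$ is differentiable at $m_0$ and
\begin{equation}\label{kp}
\kappa'(m_0)=-\frac1{2m_0^{3/2}}\int(K+K')\,d\tnu .
\end{equation}
Suppose moreover that $-F'(m_0Y(z))=a\,(1+b(z)\ell(z)^{-2})$ for almost every small $z$, where $a>0$ and $b$ is bounded. Then, as $m\to m_0$,
\begin{equation}\label{expan}
\kappa(m)=\kappa_0+\kappa'(m_0)(m-m_0)+128\,a\sqrt{m_0}\,\frac{|\xi|}{\ell(\xi)^4}\Big(\pi^2-\sgn(\xi)\,\bar b(|\xi|)+o(1)\Big),
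\end{equation}
where
$$\bar b(x)=2\ell(x)^4\int_{-x}^x\frac{b(z)}{z\,\ell(z)^5}\,dz .$$
\end{proposition}

\begin{proof}
In this proof, $x=|\xi|$ is small, $\sigma=\sgn\xi$ is fixed, $L=\ell(x)$ and $I=[-\sqrt x,\sqrt x]$. We shall use the classical integral
\begin{equation}\label{mellin}
\cI(p):=\int_0^\infty t^{p-1}\log\Big|1-\frac1t\Big|\,dt=\frac1p\,{\rm p.v.}\!\int_0^\infty\frac{t^{p-1}}{1-t}\,dt=\frac\pi p\cot\pi p,\qquad0<p<1 .
\end{equation}

\step{Step 1: Rescaling.}
Let $(\Phi,c_\Phi)$ be $(K,-32)$ or $(Q,8)$. By Lemma \ref{pend}(iii), $\Phi(z)-\Phi(-z)=O(z)$ and $\Phi'(z)\sim c_\Phi/(z\ell(z)^2)$. Also $\ell\ge L/3$ on $2I$. Consequently
\begin{equation}\label{resc}
L^2|\Phi(xt)-\Phi(xt')|\le C\Big(1+\Big|\log\Big|\frac t{t'}\Big|\Big|\Big),\qquad L^2\big(\Phi(xt)-\Phi(xt')\big)\to c_\Phi\log\Big|\frac t{t'}\Big| .
\end{equation}
The bound holds whenever $xt,xt'\in2I\setminus\{0\}$, and the limit holds as $x\to0$ for fixed $t,t'\ne0$.

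\step{Step 2: The Taylor remainder.}
Set
$$\Gamma(z)=K(z-\xi)-K(z)+\xi K'(z),\qquad\Gamma_0=\Gamma-\xi K'\one_{\{|z|<x\}} .$$
For $|z|\ge2x$, Taylor's formula gives $|\Gamma(z)|\le Cx^2(1+z^{-2}\ell(z)^{-2})$. The measure $\tnu$ is finite, and near $0$ it has the bounded density $m_0|F'(m_0Y)|Q$. This yields the first of the two estimates
\begin{equation}\label{outer}
\int_{\RR\setminus I}|\Gamma|\,d\tnu=O(x^{3/2}),\qquad\int_I\Gamma\,dz=O(x^{3/2}).
\end{equation}
For the second, let $\mathcal K$ be a primitive of $K$. Then $\mathcal K(z-\xi)-\mathcal K(z)+\xi K(z)$ is a primitive of $\Gamma$, and it is $O(x^2/\sqrt x)$ at both ends of $I$.

By \eqref{resc}, for almost every $t$,
$$L^2\Gamma_0(xt)\to-32\Big(\log\Big|1-\frac\sigma t\Big|+\frac\sigma t\one_{\{|t|>1\}}\Big).$$
For $xt\in I$, the left-hand side is bounded by $C(1+|\log|1-\sigma/t||)$ if $|t|\le2$, and by $Ct^{-2}$ if $|t|\ge2$. In particular $\int_I|\Gamma_0|dz\le Cx/L^2$. Since $\int_{-x}^x|K'|\le C/L$, we obtain $\int|\Gamma|d\tnu=o(x)$. Thus $G'(0)=-\int K'd\tnu$, which proves \eqref{kp}, and
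$$G(\xi)-G(0)-\xi G'(0)=\int_I\Gamma\,d\tnu+O(x^{3/2}).$$

\step{Step 3: The leading term.}
We now have $d\tnu=am_0Q(1+b\ell^{-2})dz$ on $I$. Pairing $z$ with $-z$ and using Lemma \ref{pend}(iii), we see that $\xi\int_{-x}^xK'(z)(Q(z)-Q(x))dz=O(x^2)$. With \eqref{outer}, this gives
$$\int_I\Gamma Q\,dz=\int_I\Gamma_0(z)\big(Q(z)-Q(x)\big)dz+O(x^{3/2}).$$
We put $z=xt$ and use Step 2, \eqref{resc} and dominated convergence. Adding the contributions of $t$ and $-t$, we find
$$\frac{L^4}x\int_I\Gamma Q\,dz\to-256\int_0^\infty\log\Big|1-\frac1{t^2}\Big|\log t\,dt=-64\,\cI'(1/2)=128\pi^2 .$$
Finally $|Qb\ell^{-2}|\le CL^{-3}$ on $I$, and $\int_{-x}^x|z|^{-1}\ell(z)^{-5}dz=1/(2L^4)$. Therefore
$$\int_I\Gamma\,\frac{Qb}{\ell^2}\,dz=\xi\int_{-x}^x\frac{K'Qb}{\ell^2}\,dz+O\Big(\frac x{L^5}\Big)=-\frac{128\,\xi}{L^4}\big(\bar b(x)+o(1)\big).$$
Since $\kappa(m)=m_0^{-1/2}\exp(-\xi)G(\xi)$, formula \eqref{expan} follows.
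\end{proof}

\begin{corollary}\label{side}
If $\kappa_0=1$ and Assumption \ref{A2} holds, there are $\sigma\in\{-1,1\}$ and $c>0$ such that
\begin{equation}\label{lower}
\kappa(m_0+\sigma x)-1\ge\frac{c\,x}{\ell(x)^4}\qquad\text{for all small }x>0 .
\end{equation}
\end{corollary}

\begin{proof}
If $F(m_0)=0$, then $\tnu$ is carried by $(-\infty,0)$, where $K+K'>0$. So $\kappa'(m_0)<0$, and we take $\sigma=-1$. Otherwise, since $\ell(z)\sim|\log|e-m_0||$, condition \eqref{pi2} means that $|b|\le B$ near $0$ for some $B<\pi^2$. Then $|\bar b|\le B$ near $0$, and we choose $\sigma$ so that $\sigma\kappa'(m_0)\ge0$.
\end{proof}

The sign of the singular term is reversed for a steep profile that ends on the separatrix.

\begin{proposition}\label{edge}
If $F(e)=A(m_0-e)_+^p$ with $0<p<1/2$, then $\kappa(m)<\kappa_0$ for all $m\ne m_0$ close to $m_0$.
\end{proposition}

\begin{proof}
The measure $\tnu$ is carried by $(-\infty,0)$, where $K$ is positive and increasing. This settles the case $m>m_0$. Let now $\xi=-x<0$ and $L=\ell(x)$. The density of $\tnu$ is
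$$u(z)=Apm_0^p(1-Y(z))^{p-1}Q(z)\sim c_p|z|^{p-1}\ell(z)^{-p}\qquad(z\to0^-),$$
with $c_p>0$. In $G(-x)-G(0)=\int(K(z+x)-K(z))u(z)dz$, the region $z<-\sqrt x$ contributes $O(x^{(1+p)/2})$. In the remaining region we put $z=-xt$. There $u(z)\le Cx^{p-1}L^{-p}t^{p-1}$. The quantity $L^2|K(z+x)-K(z)|$ is controlled by \eqref{resc} for $t\le2$, and by $C/t$ for $t\ge2$. Dominated convergence gives
$$G(-x)-G(0)=-\big(32c_p\,\cI(p)+o(1)\big)x^pL^{-p-2}.$$
By \eqref{mellin}, $\cI(p)>0$. The factor $m^{-1/2}$ in $\kappa$ only contributes $O(x)$, so $\kappa(m)<\kappa_0$.
\end{proof}

\section{Control of $f$}\label{s4}

We now bound $f-g_m$ in terms of $D=D_m(f)$, for $m\in[m_0/2,2m_0]$. In \cite{LLM1} this role is played by an $L^1$ inequality from \cite{Le}. We need weighted and localized versions of it, and they all come from one pointwise bound. Let
$$n(e,\tau)=\big|\{s\in(0,s_0):|\eps_m(s)-e|\le\tau\}\big| .$$
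In $|f-g_m|=\int_0^\infty|\one_{\{f>s\}}-\one_{\{g_m>s\}}|ds$, we separate the levels $s\ge s_0$ and split the others according to whether $|e_m-\eps_m(s)|>\tau$. This gives, at every point and for every $\tau>0$,
\begin{equation}\label{point}
|f-g_m|\le\frac d\tau+n(e_m,\tau)+(f-s_0)_+ .
\end{equation}
We denote by $\omega$ the increasing function $\omega(y)=y+\sqrt{y\ell(y)}$, with $\omega(0)=0$.

\begin{proposition}\label{energy}
For every nonnegative $f\in\cE$,
$$\|f-g_m\|_\cE\le C\omega(D)+CN(f).$$
If $m=m_0$ and $\int\ell(e-m_0)d\nu<\infty$, then $\omega(D)$ can be replaced by $D+\sqrt D$.
\end{proposition}

\begin{proof}
The weight $\varpi=1+m+e_m$ is comparable to $1+v^2$. For $s\ge s_0$ we have $\eps_m(s)=-m$, so that $\iint\varpi(f-s_0)_+\le D+N(f)$.

Let $0<\tau\le1/4$ and $\varpi_s=1+m+\eps_m(s)$. We apply \eqref{point} with $\tau\varpi$ in place of $\tau$. If $|\eps_m(s)-e_m|\le\tau\varpi$, then $\varpi\le2\varpi_s$. Hence
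$$\iint\varpi|f-g_m|\le\frac D\tau+D+N(f)+\int_0^{s_0}2\varpi_s\int_{|e-\eps_m(s)|\le2\tau\varpi_s}\alpha_m'(e)\,de\,ds .$$
In the inner integral, $\alpha_m'(e)\le C\varpi_s^{-1/2}\ell(e-m)$ by Lemma \ref{pend}(i). The mean of $\ell$ over an interval with center $y$ and radius $y'$ is at most $C\min(\ell(y),\ell(y'))$. So the last term is at most
$$C\tau\int_0^{s_0}\varpi_s^{3/2}\min\big(\ell(\tau),\ell(\eps_m(s)-m)\big)\,ds .$$
By \eqref{encad} and \eqref{mu3}, this is $O(\tau\ell(\tau))$ in general, and $O(\tau)$ under the additional hypothesis. We conclude by taking $\tau=\min(\frac14,\sqrt{D/\ell(D)})$ in the first case and $\tau=\min(\frac14,\sqrt D)$ in the second, or $\tau\to0$ if $D=0$.
\end{proof}

In the sequel we use the variables $w=v/\sqrt m$ and $h=\frac{w^2}2-\cos\theta=e_m/m$. For a function $r(\theta,w)$ we write
$$\langle r\rangle=\iint r(\theta,v/\sqrt m)\,(f-g_m)\,d\theta dv .$$

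\begin{lemma}\label{local}
Let $f\in\cE$ be nonnegative, with $\mu_f=\mu$.
\begin{itemize}
\item[(i)] For every bounded Lipschitz function $\psi$, $|\langle\psi(h)\rangle|\le C\Lip(\psi)\,D$.
\item[(ii)] For every bounded function $r$, $|\langle r\rangle|^2\le CD\,\|r\|_{L^\infty}\sup_{h\ne1}\oint_h|r|$.
\item[(iii)] If $F$ is Lipschitz continuous near $m_0$, there is $\rho>0$ such that, for $x=|m-m_0|$ small enough and $\Sigma=\{|h-1|\le\rho\}$,
$$\|f-g_m\|_{L^2(\Sigma)}\le C\big(\sqrt D+x^2\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sets $\{f>s\}$ and $\{g_m>s\}$ have the same area, so
$$\langle\psi(h)\rangle=\int_0^\infty\!\!\iint\Big(\psi\Big(\frac{e_m}m\Big)-\psi\Big(\frac{\eps_m(s)}m\Big)\Big)\big(\one_{\{f>s\}}-\one_{\{g_m>s\}}\big)\,d\theta dv\,ds .$$
The modulus of this integral is at most $\Lip(\psi)D/m$.

(ii) We have $f\le s_0$ and $\int n(e,\tau)de=2\tau s_0$. So \eqref{point} gives $|\langle r\rangle|\le\|r\|_{L^\infty}D/\tau+C\tau\sup_h\oint_h|r|$, and we optimize in $\tau$.

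(iii) Let $S=\alpha_{m_0}^{-1}\circ\alpha_m$. This function is continuous, increasing and piecewise $\mathcal C^1$, and $S\circ\eps_m=\eps_{m_0}$. Since $|e_m-e_{m_0}|\le x$, we have $|S(e)-e|\le x$. Therefore, when $|e-m|$, $\tau$ and $x$ are smaller than a suitable constant,
$$n(e,\tau)=\nu\big([S(e-\tau),S(e+\tau)]\big)\le C\int_{e-\tau}^{e+\tau}S' .$$
By Lemma \ref{pend}(i), for small $y$,
$$S'(m+y)=\frac{\alpha_m'(m+y)}{\alpha_{m_0}'(S(m+y))}\le\frac{C\ell(y)}{\ell(|y|+2x)} .$$
The right-hand side is bounded for $|y|\ge x^2$, and its integral over $|y|\le x^2$ is $O(x^2)$. Thus $n(e,\tau)\le C(\tau+x^2)$. Since $n\le s_0$, this bound extends to all $\tau>0$. Optimizing \eqref{point} in $\tau$ at each point of $\Sigma$, we get $|f-g_m|\le C(\sqrt d+x^2)$ there, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Stability}

\begin{proposition}\label{barrier}
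Suppose that there are points $m_-<m_0<m_+$, arbitrarily close to $m_0$, such that $\cJ(m_\pm)>\cJ(m_0)$. Then $f_0$ is orbitally stable.
\end{proposition}

\begin{proof}
Given a small $\eps>0$, choose such points within distance $\eps$ of $m_0$. The quantities $\cH(f)-\cH(f_0)$ and $N(f)$ are conserved, are invariant under translations in $\theta$, and tend to $0$ as $f_{\rm init}\to f_0$ in $\cE$. For $f_{\rm init}$ close enough to $f_0$, inequality \eqref{red1} therefore prevents the continuous function $|M_{f(t)}|$ from reaching $m_\pm$. We may also assume $N(f)\le\eps$, and \eqref{red2} gives $D_{m_0}(f(t,\cdot+\theta_{f(t)}))\le\eps^2$ for all $t$. We conclude by Proposition \ref{energy}.
\end{proof}

If $\kappa_0<1$, then $\cJ(m)-\cJ(m_0)\ge c(m-m_0)^2$ for $|m-m_0|<\delta$, with some $\delta<m_0$. Hence $f_0$ is stable. If $M_f=(m,0)$ with $m$ in this range, \eqref{red1} gives $\Delta(f)\ge c(m-m_0)^2+N(f)$, and then \eqref{red2} gives $D_{m_0}(f)\le C\Delta(f)$. Proposition \ref{energy} and a translation in $\theta$ complete the proof of part (i).

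\subsection{Instability}
By Corollary \ref{side}, parts (ii) and (iii) are contained in the following statement.

\begin{proposition}\label{instab}
Let $\sigma\in\{-1,1\}$. Assume that either
\begin{itemize}
\item[(a)] $\kappa_0>1$, or
\item[(b)] $\kappa_0=1$, $F$ is Lipschitz continuous near $m_0$, and \eqref{lower} holds.
\end{itemize}
Then there is $x_0>0$ such that, for every small $\eta$ of sign $\sigma$, the solution with initial datum $(1+\eta)f_0$ satisfies \eqref{exit}. One has $T\le C\ell(\eta)$ in case \emph{(a)} and $T\le C|\eta|^{-1/4}\ell(\eta)$ in case \emph{(b)}.
\end{proposition}

\begin{proof}
Let $\lambda=1+\eta$, and denote the solution by $\lambda f(t)$, so that $f(0)=f_0$ and $\mu_{f(t)}=\mu$. By uniqueness, $f(t)$ is invariant under $(\theta,v)\mapsto(-\theta,-v)$. The magnetization is thus $(m(t),0)$, where
$$m=\lambda\iint f\cos\theta,\qquad\dot m=-\lambda\iint f\,v\sin\theta .$$
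Let $x(t)=\sigma(m(t)-m_0)$. The number $x_0\le m_0/3$ will be chosen small, independently of $\eta$, and we assume $x(0)=|\eta|m_0<x_0$. Let $[0,T)$ be the maximal interval on which $0<x<x_0$. On this interval we write $D=D_{m(t)}(f(t))$. Since $g_m$ is even in $v$, Proposition \ref{energy} gives
\begin{equation}\label{mdot}
|\dot m|\le C\|f-g_m\|_\cE\le C\omega(D).
\end{equation}

\step{Step 1: Conservation of the energy.}
Let $\cJ_\lambda(m)=E(m)+m^2/(2\lambda)$. By the equality case of \eqref{D} and a direct computation,
$$\frac{\cH(\lambda f)}\lambda=D+\cJ_\lambda(m),\qquad\frac{\cH(\lambda f_0)}\lambda=\cJ_\lambda(m_0)-\frac{\eta^2m_0^2}{2\lambda}.$$
For $m=m_0+\sigma x$, we define the force
\begin{equation}\label{U}
U(x)=-\sigma\cJ_\lambda'(m)=\sigma\Big(\cM(m)-\frac m\lambda\Big)=\int_0^x\big(\kappa(m_0+\sigma x')-1\big)dx'+\frac{|\eta|m}\lambda .
\end{equation}
In both cases (a) and (b) the last integrand is positive for small $x_0$, and $m$ varies by a factor at most $2$ on $[0,x_0]$. Hence
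\begin{equation}\label{DU}
D+\frac{\eta^2m_0^2}{2\lambda}=\int_0^xU(x')\,dx'\le2xU(x).
\end{equation}
In particular $x(t)$ stays away from $0$. If $T$ is finite, then $x(T)=x_0$, and \eqref{exit} follows from $|M_f-M_g|\le\|f-g\|_{L^1}$. It remains to bound $T$.

\step{Step 2: A virial identity.}
Let $\cT=w\pa_\theta-\sin\theta\,\pa_w$. Consider a bounded $\mathcal C^1$ function $\chi$ of $(m,\theta,w)$, odd in $w$, and write
$$\cT\chi=\cos\theta-\psi(h)-r(\theta,w),$$
where $\psi$ and $r$ are bounded and may depend on $m$. Set $X(m,\theta,v)=m^{-1/2}\chi(m,\theta,v/\sqrt m)$, so that $(v\pa_\theta-m\sin\theta\,\pa_v)X=\cT\chi$. For the functions $\chi$ chosen below, $\pa_mX=O(1+v^2)$ locally uniformly in $m$. We define
$$P(t)=-\sigma\iint X(m(t),\theta,v)f(t)\,d\theta dv=-\sigma m^{-1/2}\langle\chi\rangle .$$
Then $P(0)=0$, and $P$ is bounded uniformly in $\eta$. We differentiate $P$ along the characteristics. We have $\iint g_m\cT\chi=0$ because $g_m$ is invariant under the pendulum flow, and $\iint g_m\pa_mX=0$ by parity. Moreover $\langle\cos\theta\rangle=-\sigma U$ by \eqref{U}. Therefore
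\begin{equation}\label{virial}
|\dot P-U|\le|\langle\psi(h)\rangle|+|\langle r\rangle|+\mathcal R,\qquad\mathcal R=|\dot m|\iint|\pa_mX|\,|f-g_m| .
\end{equation}

To construct $\chi$, let $\Theta(t)=\Theta(t;\theta,w)$ solve $\ddot\Theta=-\sin\Theta$ with initial data $(\theta,w)$. For $R>0$, put
$$\chi_R=\frac12\int_0^R\Big(1-\frac tR\Big)\big(\cos\Theta(-t)-\cos\Theta(t)\big)dt,\qquad A_R=\frac1{2R}\int_{-R}^R\cos\Theta(t)\,dt .$$
By reversibility $\chi_R$ is odd in $w$, and an integration by parts gives $\cT\chi_R=\cos\theta-A_R$. Gronwall's lemma gives $|\pa_w\Theta(t)|\le\exp|t|$. We thus have
\begin{equation}\label{chiR}
|\chi_R|\le R(1+A_R),\qquad|\pa_R\chi_R|\le\tfrac12,\qquad|\pa_w\chi_R|\le\exp R .
\end{equation}
For $h\ne1$, the integral $\oint_h$ is invariant under the flow, and $\cos\Theta$ has period $\alpha'(h)/2$. The integral over one such period of a function of $\cos\Theta$ is half of its integral $\oint_h$. Finally, we fix a smooth function $0\le\zeta\le1$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$, and we write $\zeta_\delta=\zeta((h-1)/\delta)$.

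\step{Step 3: The case $\kappa_0>1$.}
Here $U$ is comparable to $x+|\eta|$, so $D\le CU^2$ by \eqref{DU}. We take
$$\chi=\chi_R,\qquad\psi=-1+(1+\gamma)\zeta_\delta,\qquad r=A_R-\psi ,$$
with constants $R$ and $\delta$ to be chosen. Since $\cos\Theta-\gamma(h)$ has zero mean over a period, $|A_R-\gamma|\le R^{-1}\oint_h(1+\cos\theta)$. Since $1+A_R\ge0$ and $0\le1+\psi\le1+\gamma$, Lemma \ref{pend} gives
$$\|r\|_{L^\infty}\le\frac CR+\frac C{\ell(\delta)},\qquad\oint_h|r|\le2\oint_h(1+\cos\theta)\le C .$$
By Lemma \ref{local}(ii), we can fix $R$ large and $\delta$ small so that $|\langle r\rangle|\le U/4$. Then $\psi$ is a fixed Lipschitz function and $|\pa_mX|\le C(1+|v|)$. Lemma \ref{local}(i) and \eqref{mdot} give
$$|\langle\psi(h)\rangle|+\mathcal R\le CD+C\omega(D)^2\le CU^2\ell(U)\le U/4$$
if $x_0$ is small. Hence $\dot P\ge U/2$. By \eqref{chiR}, $\oint_h|\chi_R|$ is bounded, so Lemma \ref{local}(ii) also gives $P\le C\sqrt D\le CU$. Thus $\dot P\ge c(|\eta|+P)$. Since $P(0)=0$ and $P$ is bounded, $T\le C\ell(\eta)$.

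\step{Step 4: The case $\kappa_0=1$, choice of $\chi$.}
Let $L=\ell(x)$ and $W=2xU$. By \eqref{lower} and \eqref{U},
\begin{equation}\label{Ulow}
U\ge c\,(x^2L^{-4}+|\eta|).
\end{equation}
For small $x_0$ we then have $\max(D,x^4)\le W\le1$. So \eqref{mdot} and Lemma \ref{local}(iii) give
\begin{equation}\label{W}
|\dot m|+\|f-g_m\|_\cE\le C\sqrt{WL},\qquad\|f-g_m\|_{L^2(\Sigma)}\le C\sqrt W .
\end{equation}

Now $\sqrt W$ may be much larger than $U$, and a fixed $R$ no longer suffices. We take instead $\chi_*=\chi_{R(h)}$ with $R(h)=\alpha'(h)/4$. This function is smooth off the separatrix. Since $\cT h=0$ and $2R(h)$ is a period of $\cos\Theta$, it solves exactly
$$\cT\chi_*=\cos\theta-\gamma(h).$$
By Lemma \ref{pend}(i), both $\exp R(h)$ and $|R'(h)|$ are at most $C(1+|h-1|^{-1})$. So \eqref{chiR} yields
$$|\chi_*|\le\frac14\oint_h(1+\cos\theta)\le C,\qquad|w\pa_w\chi_*|\le C(1+w^2)\big(1+|h-1|^{-1}\big).$$
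We regularize at two different scales, which move with $m$:
$$\delta=x^{3/2},\qquad\delta_1=xL^{-3/2}.$$
Let $\chi=\zeta_\delta\chi_*$. Let $\psi$ be the continuous function that equals $\gamma$ for $|h-1|\ge\delta_1$ and is affine in between. Then
$$r=r_1+r_2,\qquad r_1=\gamma-\psi,\qquad r_2=(1-\zeta_\delta)(\cos\theta-\gamma),$$
and both terms are supported in $\Sigma$ when $x_0$ is small. Since $\pa_mw=-w/(2m)$, $\pa_mh=-w^2/(2m)$ and $|d\delta/dm|\le C$, we have
\begin{equation}\label{dmX}
|\pa_mX|\le C(1+v^2)+\frac C{|h-1|}\one_{\{\delta\le|h-1|\le\rho\}} .
\end{equation}

\step{Step 5: The case $\kappa_0=1$, error terms.}
Put $y=h-1$. On $\Sigma$, the area element of the energy levels is at most $C\ell(y)dy$. Note also that $\ell(\delta)$ and $\ell(\delta_1)$ are comparable to $L$.

By Lemma \ref{pend}(ii), both values $1+\gamma(1\pm\delta_1)$ equal $4/\ell(\delta_1)+O(L^{-2})$. The same lemma then gives
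$$\Lip(\psi)\le\frac C{\delta_1L^2},\qquad|r_1|\le\frac C{L^2}\Big(1+\log\frac{\delta_1}{|y|}\Big)\one_{\{|y|\le\delta_1\}} .$$
As $\ell(y)=\ell(\delta_1)+\log(\delta_1/|y|)$ for $|y|\le\delta_1$, we get $\|r_1\|_{L^2}^2\le C\delta_1L^{-3}$. Similarly $\|r_2\|_{L^2}^2\le C\delta L$, and the last term of \eqref{dmX} has $L^2$ norm at most $C\sqrt{L/\delta}$. We now use Lemma \ref{local}(i), the Cauchy--Schwarz inequality, \eqref{W}, and $x^2\le CL^4U$:
\begin{align*}
|\langle\psi(h)\rangle|&\le CW/(\delta_1L^2)\le CL^{-1/2}\,U,\\
|\langle r_1\rangle|&\le C\sqrt{W\delta_1L^{-3}}\le C\sqrt{Ux^2L^{-9/2}}\le CL^{-1/4}\,U,\\
|\langle r_2\rangle|&\le C\sqrt{W\delta L}\le C\sqrt{Ux^{5/2}L}\le Cx^{1/4}L^{5/2}\,U,\\
\mathcal R&\le CWL\,\delta^{-1/2}\le Cx^{1/4}L\,U .
\end{align*}
The four coefficients of $U$ tend to $0$ with $x$, uniformly in $\eta$. For small $x_0$, \eqref{virial} therefore gives $\dot P\ge U/2$.

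To estimate $T$, note that $P\le C\sqrt W$. This follows from \eqref{W} on $\Sigma$, and from Lemma \ref{local}(ii) outside $\Sigma$, where $\oint_h1$ is bounded. Next, \eqref{Ulow} implies $x\le C\ell(\eta)^2\sqrt U$: if $x\ge|\eta|$ then $L\le\ell(\eta)$, and otherwise $x\le CU$. Hence $P\le C\ell(\eta)U^{3/4}$, and
$$\dot P\ge c\Big(|\eta|+\big(P/\ell(\eta)\big)^{4/3}\Big).$$
We conclude that
\[
T\le C\int_0^\infty\frac{dP}{|\eta|+(P/\ell(\eta))^{4/3}}\le C|\eta|^{-1/4}\ell(\eta).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s6}

By \eqref{Mm}, the self-consistency condition in \eqref{f0} is $\int\beta(e/m_0)d\nu=\sqrt{m_0}$. It can always be achieved by multiplying $F$ by a constant, and then
\begin{equation}\label{ratio}
\kappa_0=\frac{\int k(e/m_0)\,d\nu}{\int\beta(e/m_0)\,d\nu}.
\end{equation}

\step{Proof of (i).}
Let $m_0=1$. We start from a measure $\nu$ whose density is continuous on $[-1,+\infty)$, positive on $[-1,2)$ and zero on $[2,+\infty)$. At $e=Y(z)$, for $z$ small, we require this density to be $1+b(z)\ell(z)^{-2}$, with
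$$b(z)=B\sgn(z)\sin(\log\log\ell(z)).$$
By \eqref{ratio} and \eqref{kp}, the two conditions $\kappa_0=1$ and $\kappa'(1)=0$ amount to
$$\int V\,d\tnu=0,\qquad\text{where}\quad V(z)=\big((k-\beta)(Y(z)),\,K(z)+K'(z)\big)\in\RR^2 .$$
As $z\to0^\mp$, the first component of $V$ tends to $16/3$ and the second to $\pm\infty$. For $z$ very negative, $\gamma>0$, and the first component $-\frac12(\beta+\alpha\gamma)$ is negative. So there are three nonzero points $z_j$, with $Y(z_j)<2$, such that the nonnegative combinations of the $V(z_j)$ fill $\RR^2$. This property persists if each $V(z_j)$ is replaced by the average of $V$ against a narrow smooth bump centered at $z_j$. Adding a nonnegative combination of these bumps to $\tnu$, we obtain $\int Vd\tnu=0$ without changing the density near $z=0$. Finally we multiply $\nu$ by the constant $a>0$ that ensures self-consistency. The profile $F(e)=\nu((e,+\infty))$ has the required form.

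With $L=\ell(x)$, dominated convergence gives
$$\bar b(x)=4B\int_1^\infty\sin(\log\log(Lt))\,\frac{dt}{t^5}=B\sin(\log\log L)+o(1).$$
We insert this in \eqref{expan} and integrate $\cJ''=1-\kappa$ twice. Using dominated convergence in the same way, we obtain, as $x\to0^+$,
$$\cJ(1\pm x)-\cJ(1)=-\frac{32a}3\,\frac{x^3}{L^4}\Big(\pi^2\mp B\sin(\log\log L)+o(1)\Big).$$
Since $B>\pi^2$, the function $\cJ-\cJ(1)$ takes both signs in every one-sided neighborhood of $1$. By Proposition \ref{barrier}, $f_0$ is orbitally stable.

On the other hand, $\cH(g_m)=\cJ(m)-\frac12\cJ'(m)^2$ is smaller than $\cH(f_0)$ along a sequence $m\to1$. Moreover $D_1(g_m)=E(m)+(m-1)\cM(m)-E(1)\to0$, so $g_m\to f_0$ in $\cE$ by Proposition \ref{energy}. Hence $f_0$ is not a local minimizer.

\step{Proof of (ii).}
If $\kappa_0=1$, Propositions \ref{J2} and \ref{edge} show that $m_0$ is a strict local minimizer of $\cJ$, and Proposition \ref{barrier} applies. By \eqref{ratio},
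$$\kappa_0=\frac{\int_{-1}^1(1-h)^{p-1}k(h)\,dh}{\int_{-1}^1(1-h)^{p-1}\beta(h)\,dh}.$$
This is a continuous function of $p$, which tends to $k(1)/\beta(1)=2$ as $p\to0$. It is smaller than $1$ at $p=1/2$, by the direct computation of Section 1.3. It therefore takes the value $1$ in $(0,1/2)$.\qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{pend}]
Let $j=\sqrt{(1+h)/2}$, and let $\mathbf K$ be the complete elliptic integral of the first kind. Then $\alpha'=4\mathbf K(j)$ for $h<1$ and $\alpha'=4\mathbf K(1/j)/j$ for $h>1$. The classical expansion $\mathbf K(j)=\log(4/\sqrt{1-j^2})+O((1-j^2)\ell(1-j^2))$ gives \eqref{period}. The function $\alpha$ extends analytically to a neighborhood of $h=-1$, with $\alpha'(-1)=2\pi$. For large $h$, expanding $\sqrt{h+\cos\theta}$ shows that $h^{-1/2}\alpha$ and $h^{1/2}\beta$ are analytic functions of $1/h$, and the first has the limit $4\pi\sqrt2$. This proves the two-sided bound on $\alpha'$. Direct integration gives $\alpha(1)=16$ and $\beta(1)=16/3$.

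By definition, $\oint_h(h+\cos\theta)=\alpha/2$ and $\oint_h(h+\cos\theta)\cos\theta=\beta/2$. An integration by parts gives $\oint_h\sin^2\theta=\beta$. Hence
$$h\alpha'+\beta'=\frac\alpha2,\qquad\alpha'+h\beta'=\frac{3\beta}2,\qquad k=\frac\beta2-h\beta'-\gamma\beta'=\frac{\beta-\alpha\gamma}2 .$$
Differentiating the first two relations and eliminating $\beta''$, we get $(1-h^2)\alpha''=\alpha/4$. The quantity $\oint_h(1+\cos\theta)=\alpha/2+(1-h)\alpha'$ is bounded near $h=1$, and is at most $2\alpha'$ elsewhere. This proves (i).

Let $q=\alpha/\alpha'$, so that $Q=q\circ Y$. The relations above give
$$\gamma=\frac q2-h,\qquad\gamma'=-\frac12-\frac{q^2}{8(1-h^2)},\qquad k'=-\frac{\alpha\gamma'}2 .$$
Near $h=1$, assertion (ii) now follows from \eqref{period}. We also see that $k'>0$ on $(-1,1)$, while $k>0$ on $(-1,+\infty)$ by its definition and the value of $k(1)$. Near $h=-1$, the functions $\gamma$ and $k$ are analytic in $\alpha=16\exp z$. Near $h=+\infty$ they are analytic in $h^{-1/2}$, hence in $\exp(-z)$. This gives all the bounds claimed away from the separatrix.

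It remains to prove the asymptotic formulas of (iii). With $h=Y(z)$ and $Z(z)=q^3/(h^2-1)$, we have
$$Q'=q+\frac Z4,\qquad K'=\frac{\alpha q}4-\frac{\alpha Z}{16}.$$
Let $y=h-1$ and $\varphi(y)=\frac y8(1+\log\frac{32}{|y|})$. Integrating \eqref{period}, we find
$$z=\varphi(y)\,(1+O(z)),\qquad q=\frac{8\,(1+O(z))}{\log(32/|y|)},\qquad Z=\frac{256\,(1+O(z))}{y\log^3(32/|y|)} .$$
In particular $\ell(y)\sim\ell(z)$ and $Z\sim32/(z\ell(z)^2)$, which gives the equivalents of $Q$, $Q'$ and $K'$. Next, $Z'/Z=3Q'/Q-2hQ/(h^2-1)=O(1/|z|)$, which gives the bound on $K''$.

Finally, $\varphi$ is odd and $y\varphi'(y)/\varphi(y)\to1$ as $y\to0$. The first relation above thus implies $Y(-z)-1=-(Y(z)-1)(1+O(z))$. By the third, $Z(z)+Z(-z)=O(zZ(z))$, which is bounded. Since $Q'=Z/4+O(1)$ and $K'=-Z+O(1)$, the proof is complete.
\end{proof}

\end{document}
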